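\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\lt}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=(\roman*),leftmargin=25pt}

\title{Ancestry in the mutation-selection equation under arbitrary selection: existence, finite populations, and rates of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
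Baake, Cordero, and Hummel determined the ancestral type distribution of the deterministic mutation-selection equation with two types and constant selection. We treat any finite number of types, arbitrary mutation rates, and arbitrary Lipschitz frequency-dependent selection. First, we show that the ancestral type distribution exists for every form of selection if and only if every mutation-closed set of at least three types has a member that can mutate, in one or more steps, into all the others. For two types, we obtain a general formula. Next, we characterise the mutation schemes for which this distribution is always the limit of the common ancestor type distribution of the Moran model of size $N$. Finally, for irreducible mutation, smooth selection, and $0<\beta<2$, we prove that the error is $O(N^{-\beta/2})$ if and only if the ancestral type distribution has H\"older--Zygmund regularity $\beta$ in the initial frequencies. The error has exact order $1/N$ in the classical two-type model with two-way mutation, whereas heterozygote disadvantage produces arbitrarily small exponents.
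\end{abstract}

\section{Introduction}
Under selection, the individuals that leave descendants in the distant future are a biased sample of their generation. This bias has been studied in two settings. In a finite population, one individual eventually becomes ancestral to everybody, and one asks for the type of this common ancestor \citep{F02,T07,KHB13}. In an infinite population, which follows a differential equation, ancestral lines do not merge. One then asks for the type of the remote ancestor of a randomly chosen individual, called the representative ancestral (RA) type by \citet{C17}.

For two types and constant selection, \citet[Sect.~6]{BCH18} solved the latter problem for all parameter values. If the unfit type has frequency $y\in(0,1)$, the probability of an unfit RA type converges, as the sampling time tends to infinity, to $(1-p)y/(1-py)$ with an explicit $p\in[0,1]$. The value $p=1$ occurs for unidirectional mutation up to the error threshold. They also identified the limit as an absorption probability of a piecewise-deterministic Markov process. For two-way mutation, \citet{C17} had shown that this function is the limit of its finite-population counterpart.

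Several extensions are known. Representations of the \emph{present} type distribution by random trees, such as the killed ancestral selection graph of \citet{BCH18}, are now available in great generality \citep{MSS20}. For the \emph{ancestral} type distribution, \citet{BCH22} treated two types with pairwise interaction and obtained explicit results for unidirectional mutation. With many types, constant selection, and irreducible mutation, the answer is given by Perron--Frobenius eigenvectors \citep{HRWB02,GB03}, and \citet{BB18} proved the corresponding large-population limit for the spine of a Fleming--Viot particle system. Ancestral lines under density-dependent interaction, together with their large-population limit over a fixed time horizon, were studied by \citet{K25}.

We allow any finite type space and any Lipschitz frequency-dependent selection. The differential equation may then have several equilibria, cycles, or chaotic solutions. We answer three questions.
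\begin{itemize}[leftmargin=18pt]
\item \emph{Does the ancestral type distribution exist?} It does so for every form of selection if and only if every mutation-closed set of at least three types can be reached entirely from one of its members (Theorem~\ref{thm:exist}). All two-type models are included, and for them we give a formula (Corollary~\ref{cor:two}).
\item \emph{Does it describe the common ancestor of a large population?} When all types are present initially and mutation is not absent altogether, it does so for every form of selection if and only if no proper mutation-closed set contains two types. The approximation is then uniform in the sampling time (Theorem~\ref{thm:commute}).
\item \emph{How large is the error?} For irreducible mutation and smooth selection, the exponent of convergence is exactly half the H\"older--Zygmund exponent of the ancestral type distribution, up to the order $1/N$ (Theorem~\ref{thm:rate}). This equivalence holds for each individual model.
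\end{itemize}
Existence under irreducible mutation is an instance of the weak ergodicity known from demography \citep{Co79}; see \citet{L18} for the associated time-dependent reproductive values. To our knowledge, the three equivalences are new.

Section~\ref{s2} introduces the Moran model and its deterministic limit, and Section~\ref{s3} provides a multi-type version of the piecewise-deterministic process. The three questions are then taken up in Sections~\ref{s4}, \ref{s5}, and~\ref{s6}.

\section{The multi-type Moran model and its deterministic limit}\label{s2}
Let $S$ be a set of $d\ge2$ types and $\Delta$ the simplex of probability row vectors on $S$, with vertices $e_i$. Let $\Delta^\circ$ consist of the strictly positive vectors, and put $\Delta_N=\Delta\cap N^{-1}\mathbb Z^S$. We write $x_B=\sum_{i\in B}x_i$ for $B\subset S$, and $|\cdot|$ for the sum of the absolute entries of a vector or matrix.

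Mutation is described by a Markov generator $M=(m_{ij})$ on $S$. We say that $i$ \emph{leads to} $j$, and write $i\lt j$, if $i=j$ or there is a path of positive mutation rates from $i$ to $j$. Two types are \emph{comparable} if one leads to the other, and they belong to the same \emph{class} if each leads to the other. A set $T\subset S$ is \emph{closed} if no mutation leaves it. A member of $T$ that leads to all members of $T$ is a \emph{root} of $T$.

A \emph{selection function} is a Lipschitz map $s:\Delta\to[0,\infty)^S$; we call it smooth if it is $C^\infty$. In the Moran model with $N$ individuals and current type frequencies $x$, an individual of type $i$ mutates to $j\ne i$ at rate $m_{ij}$ and gives birth at rate $1+s_i(x)$. The child has type $i$ and takes the place of a uniformly chosen individual. Let $X^N_t$ be the vector of type frequencies. With $\bar s(x)=\sum_ix_is_i(x)$, the mutation-selection equation is
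\begin{equation}\label{ode}
\dot x=F(x):=xA(x),\qquad A(x):=M+\diag\big(s_i(x)-\bar s(x)\big)_{i\in S}.
\end{equation}
Its solution with initial value $x$ is written $\varphi_t(x)$ or $x(t)$. The model of \citet{BCH18} has $S=\{0,1\}$, $m_{10}=u\nu_0$, $m_{01}=u\nu_1$, constant $s_0$, and $s_1=0$, where $u>0$ and $\nu_0+\nu_1=1$. Throughout, $c$ and $C$ are positive constants that may change from line to line and do not depend on $N$.

Let $\Phi_t(x)$ solve $\dot\Phi_t=\Phi_tA(x(t))$ with $\Phi_0$ the identity. Then $x(t)=x\Phi_t(x)$. With $s^*=\max_{i,x}s_i(x)$, comparison of linear systems gives
\begin{equation}\label{sandwich}
e^{-s^*t}e^{tM}\le\Phi_t(x)\le e^{s^*t}e^{tM}\qquad\text{entrywise}.
\end{equation}
For $t>0$, the entry $(i,j)$ of these matrices is positive precisely when $i\lt j$.

We keep track of ancestry by labelling descendants, as in \citet{KHB13}. Let $W^N_t(k,j)$ be the fraction of individuals at time $t$ that have type $j$ and whose ancestor at time $0$ has type $k$. The matrix $W^N_t$ has column sums $X^N_t$, starts from $\diag(X^N_0)$, and is a Markov chain. In a state $W$ with column sums $x$, its drift is $WA(x)$. Its deterministic counterpart is therefore $W_t(x):=\diag(x)\Phi_t(x)$. The following estimates are standard; compare \citet[Ch.~11]{EK86} and \citet{G17}.

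\begin{lem}\label{lem:lln}
For every $t_0<\infty$, uniformly in $t\le t_0$ and $x\in\Delta_N$,
\[
\E_x|W^N_t-W_t(x)|^4\le CN^{-2}.
\]
If $s$ is smooth, then also $|\E_xW^N_t-W_t(x)|\le C/N$.
\end{lem}
\begin{proof}
The martingale part of $W^N$ has jumps of size at most $2/N$, at a total rate of at most $CN$. By the Burkholder--Davis--Gundy inequality, its supremum over $[0,t_0]$ has fourth moment $O(N^{-2})$. The drift is Lipschitz, so Gronwall's lemma gives the first bound. For smooth $s$, expand the drift around $W_t(x)$. Then $e(t)=\E_xW^N_t-W_t(x)$ satisfies $|\dot e|\le C|e|+C\E_x|W^N_t-W_t(x)|^2$, and Gronwall's lemma gives the second bound.
\end{proof}

\begin{definition}
The \emph{RA type distributions} for sampling time $t$ are given by
\[
g^N_t(x)_k=\E_x\sum_jW^N_t(k,j),\qquad g_t(x)_k=\sum_jW_t(x)(k,j)\qquad(k\in S).
\]
The limit $g_\infty(x)=\lim_{t\to\infty}g_t(x)$, if it exists, is the \emph{ancestral type distribution}.
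\end{definition}

For fixed $N$, the probability that one individual takes over within a unit of time is bounded away from zero. Hence $g^N_\infty=\lim_{t\to\infty}g^N_t$ always exists; it is the \emph{common ancestor type distribution}.

Conditioning on the present type leads to the stochastic matrices
\[
P^N_t(j,k)=\frac{W^N_t(k,j)}{(X^N_t)_j},\qquad P_t(x)(j,k)=\frac{x_k\Phi_t(x)(k,j)}{x_j(t)},
\]
where row $j$ is set to $e_j$ if the denominator vanishes. For functions $f$ whose values are row vectors, put
\[
K^N_tf(x)=\E_x\big[f(X^N_t)P^N_t\big],\qquad K_tf(x)=f(\varphi_t(x))P_t(x).
\]
Neither operator increases the supremum of $|f|$.

\begin{lem}\label{lem:markov}
We have $g^N_{t+r}=K^N_tg^N_r$ and $g_{t+r}=K_tg_r$. This includes $r=\infty$ when the limits exist. If $\varphi_t(x)\in\Delta^\circ$, then $P_{t+r}(x)=P_r(\varphi_t(x))P_t(x)$.
\end{lem}
\begin{proof}
Condition on the history up to time $t$. An individual sampled at time $t+r$ has an ancestor of type $j$ at time $t$ with probability $g^N_r(X^N_t)_j$. By symmetry, this ancestor is then uniform among the individuals of type $j$. This proves the first identity. The other two follow from $\Phi_{t+r}(x)=\Phi_t(x)\Phi_r(\varphi_t(x))$.
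\end{proof}

For a stochastic matrix $P$, let $\tau(P)$ be half the largest distance between two of its rows. We will use the elementary facts that $\tau$ is submultiplicative and that $|vP|\le\tau(P)|v|$ for $v\in\mathcal H:=\{v\in\R^S:\sum_iv_i=0\}$.

\section{A piecewise-deterministic representation}\label{s3}
In this section $x\in\Delta^\circ$, so that $x(t)\in\Delta^\circ$ for all $t$. Let $z_j(t)$ be row $j$ of $P_t(x)$. Then $g_t(x)=\sum_jx_j(t)z_j(t)$, and the quotient rule gives
\begin{equation}\label{z}
\dot z_j=\sum_{i\ne j}b_{ji}(x(t))\,(z_i-z_j),\qquad b_{ji}(x):=\frac{x_im_{ij}}{x_j}.
\end{equation}
The $b_{ji}$ are the backward mutation rates familiar from the structured coalescent \citep{KDH88,T07}. Equation~\eqref{z} suggests a voter model on the set of types.

\begin{definition}
Let $\pi_t:S\to S$ start from the identity. For each $i\ne j$, independently at rate $b_{ji}(x(t))$, type $j$ \emph{copies} from $i$, that is, $\pi_t(j)$ is replaced by $\pi_t(i)$. Put $\tilde X_t=\sum_jx_j(t)e_{\pi_t(j)}$.
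\end{definition}

The pair $(x(t),\pi_t)$ is a piecewise-deterministic Markov process. Once $\pi_t$ is a constant map, $\tilde X$ is absorbed in a vertex of $\Delta$.

\begin{prop}\label{prop:voter}
We have $\Pp(\pi_t(j)=k)=P_t(x)(j,k)$, and hence $g_t(x)=\E\tilde X_t$.
\end{prop}
\begin{proof}
The laws of the $\pi_t(j)$ solve the linear system \eqref{z} with initial values $e_j$.
\end{proof}

\begin{remark}\label{rem:two}
Consider two types, and let $y$ be the frequency of type $1$. The first copying event makes $\pi_t$ constant. The type-$1$ coordinate of $\tilde X$ thus follows \eqref{ode} until it jumps to $1$, at rate $u\nu_0y/(1-y)$, or to $0$, at rate $u\nu_1(1-y)/y$. For constant selection, this is the process $\tilde Y$ of \citet[Sect.~6]{BCH18}. By their duality, our $g_t$ agrees with the distribution that they obtain from the pruned lookdown ancestral selection graph.
\end{remark}

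The next lemma says that, up to constants, the backward transition probabilities are determined by the frequencies and the relation $\lt$.

\begin{lem}\label{lem:compare}
Let $t\ge1$ and $r\in[0,1]$. If $k\lt j$, then
\[
x_k(t)\le Cx_j(t),\qquad P_r(x(t))(j,k)\le C\frac{x_k(t)}{x_j(t)},\qquad P_1(x(t))(j,k)\ge c\frac{x_k(t)}{x_j(t)},
\]
with constants depending only on $M$ and $s^*$. Otherwise $P_r(x(t))(j,k)=0$.
\end{lem}
\begin{proof}
Every type that leads to $k$ also leads to $j$. So \eqref{sandwich} gives $\Phi_1(i,k)\le C\Phi_1(i,j)$ for all $i$, which proves the first inequality. Together with \eqref{sandwich}, it yields
\[
cx_j(t)\le x_j(t+r)\le C\sum_{i\lt j}x_i(t)\le Cx_j(t).
\]
The remaining claims follow from the definition of $P_r$ and \eqref{sandwich}.
\end{proof}

\section{The ancestral type distribution}\label{s4}
We now let the sampling time tend to infinity. No convergence of $x(t)$ is assumed.

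\begin{thm}\label{thm:exist}
The following properties of $M$ are equivalent.
\begin{enumerate}
\item For every selection function, $g_\infty(x)$ exists for all $x\in\Delta$.
\item Every closed set of at least three types has a root.
\end{enumerate}
If (ii) fails, there is a smooth selection function for which $g_t(x)$ diverges for all $x$ in a non-empty open subset of $\Delta^\circ$.
\end{thm}

The proof needs two lemmas. The first sorts the types according to whether their influence on later types is summable. This device is common in the study of consensus dynamics; see, e.g., \citet{HT13}.

\begin{lem}\label{lem:chain}
Let $x\in\Delta^\circ$. Let $V$ be a non-empty set of pairwise comparable types that contains every type leading into it. List its classes as $V_1,\dots,V_m$, with each leading to the next. Put $\rho_1(n)=0$ and $\rho_l(n)=x_{V_{l-1}}(n)/x_{V_l}(n)$ for $l\ge2$. Let $l^*$ be the largest $l$ with $\sum_n\rho_l(n)<\infty$, and let $V^*=\bigcup_{l\ge l^*}V_l$. Then the $z_j(t)$, $j\in V^*$, converge to a common limit, and $x_{V\setminus V^*}(t)\to0$.
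\end{lem}
\begin{proof}
Write $p_n=P_1(x(n))$ and $a_n=\rho_{l^*}(n)$ for $n\ge1$. Then $z_j(n+1)=\sum_kp_n(j,k)z_k(n)$. For $j\in V_l\subset V^*$, Lemma~\ref{lem:compare} shows that $p_n(j,\cdot)$ is supported on $V_1\cup\dots\cup V_l$ and gives weight at most $Ca_n$ to $V\setminus V^*$.

Let $D_n$ be the diameter of $\{z_j(n):j\in V_{l^*}\}$. Since $p_n(j,k)\ge c$ within a class,
\[
D_{n+1}\le(1-c)D_n+Ca_n,\qquad |z_j(n+1)-z_j(n)|\le D_n+Ca_n\quad(j\in V_{l^*}).
\]
The first inequality gives $\sum_nD_n<\infty$. The second then shows that these $z_j(n)$ converge to a common limit $\zeta$.

Now let $l>l^*$, and assume convergence to $\zeta$ on $V_{l^*},\dots,V_{l-1}$. Fix $\eps>0$ and put $d_n=\max_{j\in V_l}(|z_j(n)-\zeta|-\eps)^+$. For $j\in V_l$, the weight of $V_{l-1}$ under $p_n(j,\cdot)$ is at least $c\rho_l(n)$. By convexity, for all large $n$,
\[
d_{n+1}\le\big(1-c\rho_l(n)\big)d_n+Ca_n.
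\]
Since $\sum_n\rho_l(n)=\infty$ and $\sum_na_n<\infty$, we get $d_n\to0$. As $\eps$ was arbitrary, this completes the induction.

Finally, let $t\in[n,n+1]$. For $j\in V^*$, the vector $z_j(t)$ is an average of the $z_k(n)$ with weight at most $Ca_n$ outside $V^*$, so $z_j(t)\to\zeta$. No mutation enters $V\setminus V^*$, and thus $x_{V\setminus V^*}(t)\le Cx_{V\setminus V^*}(n)\le Ca_n\to0$.
\end{proof}

The second lemma supplies all our counterexamples. For a non-empty closed set $T$ and $U=S\setminus T$, we use the coordinates
\[
y=(x_j/x_T)_{j\in T},\qquad\rho=x_U/x_T.
\]

\begin{lem}\label{lem:realise}
Let $\mathcal Y$ be a compact set of strictly positive probability vectors on $T$. Let $G(y)$ be a smooth vector field whose coordinates sum to zero, and let $\omega(y,\rho)$ be smooth. There is a smooth selection function for which \eqref{ode} implies
\[
\dot y=G(y),\qquad\dot\rho=\omega(y,\rho)\rho\qquad\text{on }\{y\in\mathcal Y,\ \rho\le1\}.
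\]
Along a solution in $\Delta^\circ$ that stays in this set, the probability that some type in $T$ ever copies from $U$ is at most $C\int_0^\infty\rho(t)\,dt$, where $C$ depends only on $M$ and $\mathcal Y$.
\end{lem}
\begin{proof}
Near the given compact set, put
\[
s_j=\frac{G_j(y)}{y_j}-\frac{(xM)_j}{x_j}\quad(j\in T),\qquad s_i=\omega(y,\rho)+\sum_{j\in T}m_{ij}\quad(i\in U).
\]
Then $\dot x_j=x_TG_j-\bar sx_j$ for $j\in T$, so $\dot x_T=-\bar sx_T$. Since $T$ is closed, $\dot x_U=(\omega-\bar s)x_U$. These give the claimed equations. Extend $s$ to $\Delta$ with a smooth cutoff and make it non-negative by adding a common constant, which leaves \eqref{ode} unchanged. The last claim follows from $b_{ji}\le m_{ij}\rho/y_j$ for $j\in T$ and $i\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Assume (ii). For $t>0$, the support of $x(t)$ is a fixed closed set, and (ii) remains true when $S$ is replaced by this set. By Lemma~\ref{lem:markov}, we may therefore assume $x\in\Delta^\circ$. If all types are comparable, Lemma~\ref{lem:chain} with $V=S$ shows that $g_t(x)=\sum_jx_j(t)z_j(t)$ converges.

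Otherwise, take incomparable types $a$ and $b$. The types that do not lead to both of them form a closed set, which contains $a$ and $b$ and has no root. By (ii), this set is $\{a,b\}$. So $a$ and $b$ cannot mutate, and every member of $U=S\setminus\{a,b\}$ leads to both. The same reasoning applies to any incomparable pair, so there is no other one. We may thus apply Lemma~\ref{lem:chain} to $U\cup\{a\}$ and to $U\cup\{b\}$. In particular, $z_a(t)$ and $z_b(t)$ converge.

Suppose that $\sum_nx_U(n)=\infty$. By Lemma~\ref{lem:compare}, the last class of $U$ has frequency at least $cx_U(n)$, so it belongs to both $(U\cup\{a\})^*$ and $(U\cup\{b\})^*$. All $z_j(t)$ with $j$ in these two sets then have the same limit, and the frequency of the other types tends to zero. Hence $g_t(x)$ converges.

Suppose that $\sum_nx_U(n)<\infty$. Since $x_U(t)\le Cx_U(\lfloor t\rfloor)$, the function $x_U(t)$ is integrable and tends to zero. It suffices to show that $x_a(t)$ converges. As $F$ is Lipschitz,
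\[
\dot x_a=f(x_a)+e(t),\qquad f(v):=F_a(ve_a+(1-v)e_b),\qquad |e(t)|\le Cx_U(t).
\]
If $x_a(t)$ diverged, every level $v$ strictly between its lower and upper limits would be crossed in both directions at arbitrarily late times. Since $e(t)\to0$, this forces $f(v)=0$. Each traversal of a fixed interval of such levels then contributes at least its length to $\int|e(t)|\,dt$. This contradicts integrability, and (i) is proved.

Conversely, let $T$ be closed, without a root, and of size at least three. Then $T$ contains two distinct classes $B$ and $B'$ that cannot be entered from the rest of $T$. Pick $i\in B$ and $i'\in B'$. The open simplex on $T$ has dimension at least two, so it contains an ellipse that meets both $\{y_i>3/4\}$ and $\{y_{i'}>3/4\}$. Choose affine coordinates in which this ellipse is the unit circle in the first two coordinates, and let $G$ generate the rotation in these coordinates. Let $\mathcal Y$ be a small compact invariant neighbourhood of the ellipse, and apply Lemma~\ref{lem:realise} with $\omega=-1$.

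Start from $x\in\Delta^\circ$ with $y$ close to the ellipse and $\rho(0)$ small. With probability at least $1-C\rho(0)$, no type in $T$ ever copies from $S\setminus T$. On this event, $\pi_t(i)\in B$ and $\pi_t(i')\in B'$ for all $t$. Proposition~\ref{prop:voter} gives
\[
\limsup_{t\to\infty}g_t(x)_B\ge\tfrac34\big(1-C\rho(0)\big)>\tfrac12,
\]
and likewise for $B'$. As $B$ and $B'$ are disjoint, $g_t(x)$ diverges.
\end{proof}

For example, condition (ii) holds when mutations accumulate along a chain $0\to1\to\dots\to n$. It fails for unidirectional mutation at two distinguishable sites, where $\{01,10,11\}$ is closed and has no root. For parent-independent mutation, $m_{ij}=u\nu_j$, it holds precisely when at most one $\nu_j$ vanishes.

In the irreducible case, the usual contraction argument gives more information.

\begin{prop}\label{prop:irr}
Let $M$ be irreducible.
\begin{enumerate}
\item There is $\gamma\in(0,1)$ such that $\tau(P_1(x))\le\gamma$ and $|g_t(x)-g_n(x)|\le2\gamma^n$ for all $x\in\Delta$, $n\in\mathbb N_0$, and $t\in[n,\infty]$. In particular, $g_\infty$ is continuous.
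\item For $x\in\Delta^\circ$, $g_\infty(x)_k$ is the probability that $\tilde X$ is absorbed in $e_k$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{sandwich}, $P_1(x)(j,k)\ge cx_k$, so $\tau(P_1(x))\le1-c$. Since $g_t-g_n=(K_1)^n(g_{t-n}-g_0)$ and $g_{t-n}-g_0$ has values in $\mathcal H$, (i) follows. For (ii), the $x_j(t)$ are bounded away from zero, so the rates $b_{ji}$ with $m_{ij}>0$ are bounded above and below. In every unit of time, with probability bounded below, the only copying events are those that spread one value along a fixed spanning tree. Thus $\tilde X$ is absorbed almost surely, and Proposition~\ref{prop:voter} applies.
\end{proof}

For two types, the limit can be written down. We regard $g_t$ as the probability of RA type $1$, as a function of the frequency $y$ of that type. Equation~\eqref{ode} becomes
\[
\dot y=f(y):=y(1-y)\big(s_1(y)-s_0(y)\big)-u\nu_0y+u\nu_1(1-y).
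\]
Define
\[
\lambda(y)=\frac{u\nu_0y}{1-y}+\frac{u\nu_1(1-y)}y,\qquad
q(y)=\frac{\nu_0y^2}{\nu_0y^2+\nu_1(1-y)^2},\qquad
\Psi(y,v)=\exp\Big(-\int_y^v\frac{\lambda}{f}\Big),
\]
with $q$ extended continuously to $[0,1]$.

\begin{coro}\label{cor:two}
For two types, let $s$ be any selection function, $y\in(0,1)$, and $\bar y=\lim_{t\to\infty}y(t)$. If $f(y)=0$, then $g_\infty(y)=q(y)$. Otherwise,
\begin{equation}\label{formula}
g_\infty(y)=q(y)+\int_y^{\bar y}q'(v)\Psi(y,v)\,dv+\big(\bar y-q(\bar y)\big)\Psi(y,\bar y).
\end{equation}
The last term vanishes if $\bar y\in(0,1)$, and in particular if $\nu_0\nu_1>0$.
\end{coro}
\begin{proof}
By Remark~\ref{rem:two}, the jump occurs at rate $\lambda(y(t))$ and goes to $1$ with probability $q(y(t))$. Let $R(t)=\exp(-\int_0^t\lambda(y(r))\,dr)$. Integration by parts gives
\[
g_t(y)=-\int_0^tq(y(r))\,dR(r)+y(t)R(t)
=q(y)+\int_0^tR(r)\,dq(y(r))+\big(y(t)-q(y(t))\big)R(t).
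\]
If $\bar y\in(0,1)$, then $R(t)\to0$. If $f(y)\ne0$, then $R(r)=\Psi(y,y(r))$. Now let $t\to\infty$.
\end{proof}

For constant $s_0$, $s_1=0$, and $\nu_0=0$, the corollary gives $g_\infty(y)=0$ if $u\le s_0$, and $g_\infty(y)=(u-s_0)y/(u-s_0y)$ if $u>s_0$. This is the threshold behaviour found by \citet{BCH18}. In the pairwise interaction model of \citet{BCH22}, $\lambda/f$ is rational and $\Psi$ is elementary, and \eqref{formula} covers two-way mutation as well.

\section{The common ancestor in a large population}\label{s5}
In $g_\infty$, the population size tends to infinity before the sampling time does. For the common ancestor, the order is reversed, and the finite population has time to move far away from the solution of \eqref{ode}. We say that \emph{the limits commute at} $x$ if $g_\infty(x)$ exists and
\[
\sup_{t\in[0,\infty]}|g^N_t(x^N)-g_t(x)|\longrightarrow0\qquad\text{whenever }\Delta_N\ni x^N\to x.
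\]

\begin{thm}\label{thm:commute}
Let $M\ne0$.
\begin{enumerate}
\item The limits commute at all $x\in\Delta$, for every selection function, if and only if $M$ is irreducible.
\item The limits commute at all $x\in\Delta^\circ$, for every selection function, if and only if no closed set other than $S$ has more than one element.
\end{enumerate}
Both conditions remain necessary if only smooth selection functions and only $t=\infty$ are considered.
\end{thm}
\begin{proof}
Suppose that $M$ is reducible and satisfies the condition in (ii). Then some singleton $\{a\}$ is closed. A second closed singleton would force $d=2$ and $M=0$. Hence every member of $U=S\setminus\{a\}$ is a root of $S$, and $U$ is a class. We call this the \emph{one-way case}.

\emph{Sufficiency.} Let $M$ be irreducible and $x\in\Delta$, or consider the one-way case with $x\in\Delta^\circ$. By Theorem~\ref{thm:exist}, $g_\infty$ exists. Fix $n\ge1$. Lemma~\ref{lem:lln} gives uniform convergence for $t\le n$. For $t\in[n,\infty]$, Lemma~\ref{lem:markov} gives
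\begin{equation}\label{split}
|g^N_t(x^N)-g_t(x)|\le\E|P^N_n-P_n(x)|+\E\big|\big(g^N_{t-n}(X^N_n)-g_{t-n}(x(n))\big)P_n(x)\big|.
\end{equation}
The first term tends to zero as $N\to\infty$, because $x(n)\in\Delta^\circ$. The second is at most $2\tau(P_n(x))$. This tends to zero as $n\to\infty$ if $M$ is irreducible, by Proposition~\ref{prop:irr}. It also does so in the one-way case if $\sum_nx_U(n)=\infty$, by Lemma~\ref{lem:chain}.

There remains the one-way case with $x_U(t)$ integrable and tending to zero. The restriction of $A(e_a)$ to $U$ is irreducible with non-negative off-diagonal entries. Let $\mu$ be its Perron--Frobenius eigenvalue and $v$ a positive right eigenvector, and put $L(\xi)=\sum_{i\in U}\xi_iv_i$. Since $A$ is Lipschitz,
\[
|L(F(\xi))-\mu L(\xi)|\le CL(\xi)^2\qquad(\xi\in\Delta).
\]
Along our solution, this gives $\log L(x(t))=\mu t+O(1)$. As $L(x(t))\to0$, we conclude that $\mu<0$. Choose $\eta>0$ such that $L(F(\xi))\le\mu L(\xi)/2$ whenever $L(\xi)\le\eta$.

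Now start the Moran model from any $\xi\in\Delta_N$. The drift of $L(X^N_t)$ is $L(F(X^N_t))$. Let $D_t=\sum_{k\in U}\sum_jW^N_t(k,j)$ be the fraction of the population descending from $U$. Its drift is
\[
\sum_{k\in U}\sum_jW^N_t(k,j)\,(s_j-\bar s)(X^N_t)\le2s^*(X^N_t)_U,
\]
because $|s_a(\xi)-\bar s(\xi)|\le s^*\xi_U$. Let $\vartheta$ be the first time at which $L(X^N_t)>\eta$. For a suitable constant $C_1$, both $L(X^N_t)$ and $D_t+C_1L(X^N_t)$, stopped at $\vartheta$, are supermartingales. Therefore
\[
\E_\xi D_t\le\E_\xi D_{t\wedge\vartheta}+\Pp_\xi(\vartheta\le t)\le\xi_U+C_1L(\xi)+L(\xi)/\eta.
\]
Thus $|g^N_t(\xi)-e_a|\le C\xi_U$ for all $N$, $\xi$, and $t\in[0,\infty]$. The same bound for $g_t$ follows by taking limits. The second term in \eqref{split} is then at most $C(\E(X^N_n)_U+x_U(n))$, which vanishes as $N\to\infty$ and then $n\to\infty$.

\emph{Necessity.} Suppose that $g^N_\infty(x^N)\to g_\infty(x)$ whenever $x^N\to x\in\mathcal D$, where $\mathcal D$ is $\Delta$ or $\Delta^\circ$. Then $g_\infty$ is continuous on $\mathcal D$. Indeed, given $\xi^n\to x$ in $\mathcal D$, choose increasing $N_n$ and $x^{N_n}\in\Delta_{N_n}$ with
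\[
|x^{N_n}-\xi^n|+|g^{N_n}_\infty(x^{N_n})-g_\infty(\xi^n)|\le1/n,
\]
and complete these points to a sequence $x^N\to x$. It thus suffices to find a smooth $s$ for which $g_\infty$ fails to exist or is discontinuous on $\mathcal D$.

If $S$ has no root, then $d\ge3$ because $M\ne0$, and Theorem~\ref{thm:exist} provides such an $s$. Otherwise, let $U$ be the class of roots and $T=S\setminus U$. The set $T$ is closed and contains every proper closed set. For $x\in\Delta^\circ$, we claim that
\begin{equation}\label{roots}
\liminf_{t\to\infty}x_U(t)>0\quad\Longrightarrow\quad g_t(x)_U\to1.
\end{equation}
Indeed, by Lemma~\ref{lem:compare}, every row of $P_1(x(n))$ gives $U$ a weight bounded away from zero, and the rows indexed by $U$ give it full weight. So the weight of $T$ in the rows of $P_n(x)$ decays geometrically.

If the condition in (ii) fails, then $|T|\ge2$. Let $\mathcal Y$ be a segment in the open simplex on $T$, with affine parameter $\theta\in[0,1]$. Use Lemma~\ref{lem:realise} to arrange
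\[
\dot\theta=\theta(1-\theta),\qquad\dot\rho=(2\theta-1-\rho)\rho,
\]
and fix a small $\rho(0)>0$. If $\theta(0)>0$, then $\rho(t)\to1$, so $g_t(x)_U\to1$ by \eqref{roots}. If $\theta(0)=0$, then $\rho(t)\le\rho(0)e^{-t}$, so $g_t(x)_U\le x_U(t)+C\rho(0)\le1/2$ for all $t$. This rules out a continuous limit on $\Delta^\circ$.

For (i), only the one-way case $T=\{a\}$ is left. Arrange $\dot\rho=(1-\rho)\rho$. By \eqref{roots}, $g_\infty(x)_a=0$ for $x\in\Delta^\circ$ close to $e_a$, whereas $g_\infty(e_a)=e_a$.
\end{proof}

Part (ii) includes every two-type model with $u>0$. It therefore applies at the error threshold and at unstable equilibria.

\section{The rate of convergence}\label{s6}
In this section, $M$ is irreducible and $s$ is smooth; we make no claim about rates in the one-way case. Let $I$ be either $\{\infty\}$ or $[0,\infty]$, and put
\[
\eps_N(I)=\sup_{t\in I}\max_{x\in\Delta_N}|g^N_t(x)-g_t(x)|.
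\]
For a continuous function $f$ on $\Delta$ and $0<\beta\le2$, let
\[
[f]_\beta=\sup\big\{|v|^{-\beta}\,|f(x+v)-2f(x)+f(x-v)|:\ x\pm v\in\Delta,\ v\ne0\big\}.
\]
The functions with $[f]_\beta<\infty$ form the H\"older--Zygmund class of order $\beta$. For $\beta<1$, they are the $\beta$-H\"older functions. For $\beta>1$, they are the functions with a $(\beta-1)$-H\"older derivative.

\begin{thm}\label{thm:rate}
For $0<\beta<2$,
\[
\eps_N(I)=O(N^{-\beta/2})\qquad\Longleftrightarrow\qquad\sup_{t\in I}\,[g_t]_\beta<\infty.
\]
The implication from right to left also holds for $\beta=2$. Both statements are true for some $\beta>0$.
\end{thm}

The statement and the overall plan of proof are modelled on the inverse theorem for Bernstein polynomials of \citet{BL72}. An additional difficulty here is that $g^N_t$ is defined only on a lattice, and we have no bounds on its discrete derivatives. We therefore compare one unit of time in the Moran model with a Gaussian smoothing operator, and absorb the error of this comparison at a smaller scale.

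Write $K=K_1$ and $K^N=K^N_1$. Let $\|\cdot\|$ be the supremum norm and $\|\cdot\|_m$ the full $C^m$ norm of $\R^S$-valued functions on $\Delta$.

\begin{lem}\label{lem:step}
\begin{enumerate}
\item There is $\gamma'<1$ such that $\E_x\tau(P^N_1)\le\gamma'$ for all large $N$ and all $x\in\Delta_N$.
\item For $h\in C^2$, we have $\max_{\Delta_N}|K^Nh-Kh|\le C\|h\|_2/N$.
\item There are linear operators $G_N$ on the continuous functions, and numbers $\eta_N\to0$, such that
\begin{gather*}
\|G_Nf\|\le\|f\|,\qquad\|G_Nf\|_2\le CN\|f\|,\qquad\|G_Nh\|_m\le C\|h\|_m\quad(m=1,2),\\
\max_{\Delta_N}|K^Nh-G_Nh|\le\big(C\|h\|_1+\eta_N\|h\|_2\big)/N.
\end{gather*}
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{sandwich}, $\varphi_1(\Delta)$ is a compact subset of $\Delta^\circ$. In particular, $P_1$ is smooth on $\Delta$. The map that takes $W^N_1$ to $P^N_1$ is bounded, and it is smooth where all column sums are positive. Its first-order Taylor expansion at $W_1(x)$ thus has a quadratically bounded remainder everywhere, uniformly in $x$. Lemma~\ref{lem:lln} gives
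\begin{equation}\label{Perr}
\E_x|P^N_1-P_1(x)|^2+|\E_xP^N_1-P_1(x)|\le C/N.
\end{equation}
With Proposition~\ref{prop:irr}, this proves (i).

Let $\chi$ be a smooth function on the affine hull of $\Delta$, with values in $[0,1]$ and compact support in $\Delta^\circ$, that equals $1$ near $\varphi_1(\Delta)$. Extend $\chi h$ by zero. By Lemma~\ref{lem:lln}, replacing $h$ by $\chi h$ changes $K^Nh$ by $O(\|h\|/N)$. Fix $x\in\Delta_N$ and put $p=\varphi_1(x)$. Write $\chi h=\ell+Q$, where $\ell$ is the first-order Taylor polynomial at $p$. Then $Q(p)=0$ and
\begin{equation}\label{rem}
|Q(\xi)-Q(\xi')|\le C\|h\|_2\big(|\xi-p|+|\xi'-p|\big)|\xi-\xi'|.
\end{equation}
Lemma~\ref{lem:lln}, \eqref{Perr}, and the Cauchy--Schwarz inequality show that $\E_x[\ell(X^N_1)P^N_1]$ differs from $\ell(p)P_1(x)=Kh(x)$ by $O(\|h\|_1/N)$. They also bound $\E_x|Q(X^N_1)(P^N_1-P_1(x))|$ by $C\|h\|_2N^{-3/2}$. Hence
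\begin{equation}\label{expand}
K^Nh(x)=Kh(x)+\E_x[Q(X^N_1)]P_1(x)+O\big(\|h\|_1N^{-1}+\|h\|_2N^{-3/2}\big).
\end{equation}
Together with \eqref{rem}, this proves (ii).

For (iii), consider the infinitesimal covariance
\[
a(x)=\sum_{i\ne j}\big(x_ix_j(1+s_i(x))+x_im_{ij}\big)(e_i-e_j)^{\mathsf T}(e_i-e_j).
\]
Let $J_r$ be the derivative of $\varphi_{1-r}$ at $x(r)$, acting on row vectors in $\mathcal H$. Let $Z_x$ be a centred Gaussian vector in $\mathcal H$ with covariance $\Sigma(x)=\int_0^1J_r^{\mathsf T}a(x(r))J_r\,dr$. The map $\Sigma$ is smooth on $\Delta$. It is positive definite on $\mathcal H$ for every $x\in\Delta$, because $J_r$ is invertible and $x(r)\in\Delta^\circ$ for $r>0$. Define
\[
G_Nf(x)=\E\big[(\chi f)\big(\varphi_1(x)+N^{-1/2}Z_x\big)\big]P_1(x).
\]
The supremum bound is clear. Differentiating the Gaussian density twice gives $\|G_Nf\|_2\le CN\|f\|$. Writing $Z_x=Z\,\Sigma(x)^{1/2}$ with $Z$ standard normal, and differentiating under the expectation, gives the bounds in $C^m$.

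Now let $x^N\to x$ and $V^N_t=\sqrt N(X^N_t-\varphi_t(x^N))$. The martingale part of $V^N$ has jumps of order $N^{-1/2}$, and its predictable covariation converges in probability to $\int_0^ta(x(r))\,dr$. By the martingale central limit theorem \citep[Thm.~7.1.4]{EK86}, it converges to the continuous Gaussian martingale with this covariation. The drift of $V^N$ is $DF(x(t))[V^N_t]$, up to an error that tends to zero in mean, uniformly for $t\le1$. Solving the linear equation shows that $V^N_1$ converges in law to $Z_x$. The fourth moments are bounded, so the convergence holds in the quadratic Wasserstein distance.

This argument applies along any subsequence. Since $\Delta$ is compact and $\Sigma$ is continuous, there are therefore couplings with
\[
\max_{x\in\Delta_N}\E_x\big|\sqrt N(X^N_1-\varphi_1(x))-Z_x\big|^2\longrightarrow0.
\]
Finally, $G_Nh(x)=Kh(x)+\E[Q(p+N^{-1/2}Z_x)]P_1(x)$. Subtract this from \eqref{expand} and apply \eqref{rem} to the coupled variables. This proves the last estimate.
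\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For $\delta\in(0,1]$, put
\[
\kappa(f,\delta)=\inf_{h\in C^2}\big(\|f-h\|+\delta^2\|h\|_2\big),\qquad k(\delta)=\sup_{t\in I}\kappa(g_t,\delta).
\]
We use the equivalence of $K$-functionals and moduli of smoothness on Lipschitz domains \citep{JS77}. For continuous $f$, it says that $\kappa(f,\delta)$ lies between constant multiples of
\[
\delta^2\|f\|+\sup\big\{|f(x+v)-2f(x)+f(x-v)|:\ x\pm v\in\Delta,\ |v|\le\delta\big\}.
\]
Thus $\sup_{t\in I}[g_t]_\beta<\infty$ if and only if $k(\delta)=O(\delta^\beta)$. Also, $\delta^2\le k(\delta)\le1$, since $\|g_t\|=1$.

\emph{An a priori bound.} There is $L\ge2$ with $\|Kh\|_2\le L\|h\|_2$, so $\|g_t\|_2\le CL^n$ for $t\le n$. Taking $h=g_{t\wedge n}$ and using Proposition~\ref{prop:irr}, we get $k(\delta)\le2\gamma^n+C\delta^2L^n$. The choice $n=\lfloor\log(1/\delta)/\log L\rfloor$ yields
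\begin{equation}\label{apriori}
k(\delta)\le C\delta^{\beta_0}\qquad\text{for some }\beta_0>0.
\end{equation}

\emph{From regularity to the rate.} Write $\sigma=N^{-1/2}$. Splitting $f=(f-h)+h$ in Lemma~\ref{lem:step}(ii) gives $\max_{\Delta_N}|K^Nf-Kf|\le C\kappa(f,\sigma)$. For $t\in I$ with $t\ge1$,
\begin{equation}\label{rec}
g^N_t-g_t=K^N(g^N_{t-1}-g_{t-1})+(K^N-K)g_{t-1},
\end{equation}
where $\infty-1=\infty$. The function $g^N_{t-1}-g_{t-1}$ has values in $\mathcal H$, so Lemma~\ref{lem:step}(i) applies to the first term. For $t\le1$, the error is $O(\sigma^2)$ by Lemma~\ref{lem:lln}. Hence $\eps_N(I)\le\gamma'\eps_N(I)+Ck(\sigma)$ for large $N$, and so $\eps_N(I)\le Ck(N^{-1/2})$.

\emph{From the rate to regularity.} Assume $\eps_N(I)=O(\sigma^\beta)$ with $\beta<2$. We may take $\beta_0\le\beta$ in \eqref{apriori}. For $x\in\Delta$, choose $x'\in\Delta_N$ with $|x-x'|\le d/N$, and put
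\[
R_Nf(x)=(G_Nf-Kf)(x)-(K^Nf-Kf)(x').
\]
Then $\|R_Nf\|\le4\|f\|$. The functions $G_Nh$ and $Kh$ have Lipschitz constants at most $C\|h\|_1$, so Lemma~\ref{lem:step}(iii) gives $\|R_Nh\|\le\sigma^2(C\|h\|_1+\eta_N\|h\|_2)$.

Fix $\theta=1/m$ with an integer $m\ge2$ to be chosen below; only constants written $C_\theta$ may depend on it. For every $\eta>0$, we have the interpolation inequality $\|h\|_1\le\eta\|h\|_2+C_\eta\|h\|$. Hence, for large $N$,
\[
\|R_Nh\|\le\theta^4\sigma^2\|h\|_2+C_\theta\sigma^2\|h\|.
\]
For $\|f\|=1$, split $f=(f-h)+h$ and use $\|h\|\le1+\|f-h\|$. Once $C_\theta\sigma^2\le1$, this gives
\[
\|R_Nf\|\le5\kappa(f,\theta^2\sigma)+C_\theta\sigma^2.
\]

Take $f=g_{t-1}$ with $t\in I$ and $t\ge1$. Then $Kf=g_t$, and $\max_{\Delta_N}|K^Nf-Kf|\le2\eps_N(I)$ by \eqref{rec}. Therefore
\[
\|G_Nf-g_t\|\le5k(\theta^2\sigma)+C_\theta\sigma^\beta.
\]
The two $C^2$ bounds in Lemma~\ref{lem:step}(iii) give $\|G_Nf\|_2\le C\sigma^{-2}k(\sigma)$. Now use $h=G_Nf$ in the definition of $\kappa(g_t,\theta\sigma)$. For $t\le1$, use $\kappa(g_t,\theta\sigma)\le C\sigma^2$ instead. We obtain, for all large $N$,
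\begin{equation}\label{threescale}
k(\theta\sigma)\le5k(\theta^2\sigma)+C\theta^2k(\sigma)+C_\theta\sigma^\beta.
\end{equation}

Choose $\theta$ so small that $5\theta^{\beta_0}+C\theta^{2-\beta}\le1/2$. For $\epsilon>0$, let $w(\delta)=\delta^\beta+\epsilon\delta^{\beta_0}$ and $B_\epsilon=\sup_{n\ge0}k(\theta^n)/w(\theta^n)$. This supremum is finite by \eqref{apriori}. Note that $w(\theta\delta)\le\theta^{\beta_0}w(\delta)$ and $w(\delta/\theta)\le\theta^{-\beta}w(\delta)$. So \eqref{threescale} with $N=m^{2n}$ gives
\[
k(\theta^{n+1})/w(\theta^{n+1})\le B_\epsilon/2+C_\theta\qquad(n\ge n_0),
\]
where $n_0$ and $C_\theta$ do not depend on $\epsilon$. The remaining ratios are at most $\theta^{-\beta n_0}$. Hence $B_\epsilon$ is bounded uniformly in $\epsilon$. Letting $\epsilon\to0$ gives $k(\theta^n)=O(\theta^{\beta n})$. Since $k$ is non-decreasing, $k(\delta)=O(\delta^\beta)$.
\end{proof}

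Theorem~\ref{thm:rate} turns the error in a finite population into a question about the differential equation. We first apply it when nearby solutions do not separate exponentially fast.

\begin{coro}\label{cor:fast}
If $\sup_{x\in\Delta}|D\varphi_t(x)|\le e^{o(t)}$ as $t\to\infty$, then $\eps_N([0,\infty])=O(1/N)$. This applies to constant selection, and whenever \eqref{ode} has a globally attracting, linearly stable equilibrium. For two types with constant $s_0>0$, $s_1=0$, and $\nu_0\nu_1>0$, we also have $\eps_N(\{\infty\})\ge c/N$ for large $N$.
\end{coro}
\begin{proof}
Let $t=n+r$ with $r\in[0,1)$, and let $f=g_{r+1}-g_r$. Then
\[
(g_{t+1}-g_t)(x)=f(\varphi_n(x))\,P_1(\varphi_{n-1}(x))\cdots P_1(x).
\]
By the chain rule, $D^2\varphi_n$ is a sum of $n$ terms of the form $D\varphi_{n-l-1}D^2\varphi_1[D\varphi_l,D\varphi_l]$, so it is also bounded by $e^{o(n)}$. Differentiating the displayed product up to twice gives at most $(n+1)^2$ terms, each with at most two differentiated factors. The values of $f$ and its derivatives lie in $\mathcal H$. All matrix factors preserve $\mathcal H$, and the undifferentiated ones contract it by $\gamma$. Hence $\|g_{t+1}-g_t\|_2\le C\gamma^ne^{o(n)}$. Summation gives $\sup_{t\in[0,\infty]}\|g_t\|_2<\infty$, and Theorem~\ref{thm:rate} applies.

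For constant $s$, let $\Lambda$ be the Perron--Frobenius eigenvalue of $B=M+\diag(s)$. Then $\varphi_t(x)=xe^{tB}/|xe^{tB}|$, and $e^{-\Lambda t}e^{tB}$ converges to a positive matrix, so $D\varphi_t$ is bounded. With a globally attracting, linearly stable equilibrium, all solutions enter, within a bounded time, an invariant neighbourhood on which the flow contracts a suitable norm. Again $D\varphi_t$ is bounded.

For the lower bound, let $h$ be a positive right eigenvector of $B$, and put $D=h_0-h_1$. The eigenvalue equations $u\nu_0D=\Lambda h_1$ and $u\nu_1D=(s_0-\Lambda)h_0$ imply $D>0$ and $0<\Lambda<s_0$. With $H=(1-y)h_0+yh_1$, we have $g_\infty(y)=yh_1/H$. The type-$1$ coordinate of $K^N_tg_\infty$ is therefore $\E\,\Gamma(W^N_t)$, where $\Gamma(W)=\sum_jW(1,j)h_j/H$ and $H$ is evaluated at the column sums of $W$.

Consider a transition of rate $Nr$ that changes the numerator and denominator of $\Gamma$ by $\delta_1/N$ and $\delta_2/N$. It changes $\Gamma$ by $(\delta_1-\Gamma\delta_2)/(NH+\delta_2)$. Numerator and denominator have the same relative drift $\Lambda-\bar s$, so $\sum r(\delta_1-\Gamma\delta_2)=0$, where the sum is over all transitions. Hence $\Gamma$ has drift $\psi/N+O(N^{-2})$, with the continuous function $\psi=-H^{-2}\sum r(\delta_1-\Gamma\delta_2)\delta_2$. At $W=\diag(1-y,y)$, the two kinds of replacement and the two kinds of mutation give
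\begin{align*}
\psi&=H^{-2}\big[(2+s_0)y(1-y)(h_1+\Gamma D)D-u\nu_0y(1-\Gamma)D^2+u\nu_1(1-y)\Gamma D^2\big]\\
&=2H^{-3}y(1-y)Dh_0h_1(1+s_0-\Lambda).
\end{align*}
This is positive for $y\in(0,1)$. Let the initial frequencies tend to $1/2$, and fix a small $t>0$. By Dynkin's formula and Lemma~\ref{lem:lln}, $N(\E\,\Gamma(W^N_t)-\Gamma(W^N_0))$ has a positive limit. On the other hand, $K^N_tg^N_\infty=g^N_\infty$ implies $|K^N_tg_\infty-g_\infty|\le2\eps_N(\{\infty\})$.
\end{proof}

Unstable equilibria can slow down the convergence. For two types, the relevant number is the ratio between the rate $\lambda$ at which the ancestral line forgets the present type and the rate $f'$ at which solutions separate.

\begin{coro}\label{cor:slow}
Consider two types with $\nu_0\nu_1>0$, and assume that all zeros of $f$ in $[0,1]$ are simple. Put
\[
\alpha=\min\big\{\lambda(y)/f'(y):\ f(y)=0,\ f'(y)>0\big\},\qquad\min\emptyset=\infty.
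\]
\begin{enumerate}
\item If $\alpha<1$, then $\eps_N(\{\infty\})=O(N^{-\beta/2})$ holds if and only if $\beta\le\alpha$.
\item If $1<\alpha<2$, then $\eps_N(\{\infty\})=O(N^{-\alpha/2})$. If $\alpha>2$, then $\eps_N(\{\infty\})=O(1/N)$.
\end{enumerate}
\end{coro}
\begin{proof}
Write $g=g_\infty$. The first paragraph of the preceding proof applies on every compact interval that contains a stable zero of $f$ and lies in its basin. So $g$ is $C^2$ away from the unstable zeros. It is continuous everywhere by Proposition~\ref{prop:irr}.

Let $y^*$ be an unstable zero, and put $\alpha_*=\lambda(y^*)/f'(y^*)$, $z=y-y^*$, and $w=f/\lambda$. Then $1/w=\alpha_*/z+O(1)$. Fix a small $\eta>0$. For $y$ and $v$ on the same side of $y^*$ with $|z|\le|v-y^*|\le\eta$, the function $\Psi(y,v)$ is comparable to $(|z|/|v-y^*|)^{\alpha_*}$. It continues to decrease as $v$ moves on towards $\bar y$. Since $q'>0$ on $(0,1)$, formula \eqref{formula} gives, as $z\to0$,
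\begin{equation}\label{cusp}
|g(y)-q(y)|\asymp\begin{cases}|z|^{\alpha_*},&\alpha_*<1,\\ |z|\log(1/|z|),&\alpha_*=1,\\ |z|,&\alpha_*>1.\end{cases}
\end{equation}
Differentiating \eqref{formula} gives $wg'=g-q$.

If $\alpha<1$, it follows that $|g'|\le C|z|^{\alpha-1}$ near every unstable zero, so $g$ is $\alpha$-H\"older. At a zero with $\alpha_*=\alpha$, \eqref{cusp} and $g(y^*)=q(y^*)$ exclude every larger exponent. Theorem~\ref{thm:rate} now gives (i).

If $\alpha>1$, then $g'$ is bounded. For small $z\ne0$, two further differentiations give
\[
wg''=(1-w')g'-q',\qquad wg'''=(1-2w')g''-w''g'-q''.
\]
As an equation for $g''$, the second has homogeneous solutions of order $|z|^{\alpha_*-2}$. Variation of constants yields
\[
|g''(y)|\le C|z|^{\alpha_*-2}\Big(1+\int_{|z|}^\eta r^{1-\alpha_*}\,dr\Big).
\]
This is $O(|z|^{\alpha-2})$ if $\alpha<2$ and bounded if $\alpha>2$. In both cases $wg''\to0$. Since $w'(y^*)=1/\alpha_*\ne1$, the first equation shows that $g'$ has the same limit on both sides of $y^*$. Hence $g'$ is $(\alpha-1)$-H\"older or Lipschitz, respectively, and Theorem~\ref{thm:rate} gives (ii).
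\end{proof}

As an example, take symmetric mutation, $\nu_0=\nu_1=1/2$, and heterozygote disadvantage of strength $b>2u$, that is, $s_0(y)=b(1-y)$ and $s_1(y)=by$. Then
\[
f(y)=(2y-1)\big(by(1-y)-u/2\big).
\]
The only unstable zero is $1/2$, and $\alpha=2u/(b-2u)$. For $b>4u$, the common ancestor type distribution thus converges with error $O(N^{-u/(b-2u)})$, and no larger exponent is possible. Every exponent in $(0,1/2)$ occurs in this way.

\end{document}
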